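\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\wt}{wt}

\title{\bf Regular representations, traces and modular invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a $C_2$-cofinite vertex operator algebra of CFT type whose
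$\N$-gradable weak modules are completely reducible. Huang proved that
the $q$-traces of products of $n$ geometrically-modified intertwining
operators converge, and that their analytic extensions span a modular
invariant space. We give a short proof which treats every $n$ in the
same way. We cut the torus between each two consecutive insertion
points and expand a solution of the Ward identities in the $n$ resulting
parameters. The coefficients lie in Li's regular representation, and
Schur's lemma shows that the expansion is a sum of traces. The proof
does not use Zhu's algebra, the convergence or associativity of
genus-zero products, or a factorization theorem for conformal blocks.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

One of the hypotheses in the work of Moore and Seiberg \cite{MS} is that
traces of products of chiral vertex operators span a modular invariant
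space. Huang \cite{H4} proved this, together with the convergence of the
traces, for every vertex operator algebra $V$ such that
\begin{enumerate}
\item[(i)] $V$ has no negative weights and $V_{(0)}=\C\mathbf{1}$;
\item[(ii)] all $\N$-gradable weak $V$-modules are completely reducible;
\item[(iii)] $\dim V/C_2(V)<\infty$.
\end{enumerate}
We give a simpler proof of his theorem under the same hypotheses.

The case of vertex operators is due to Zhu \cite{Z}, and that of one
intertwining operator to Miyamoto \cite{M}. Huang reduces $n$ operators
to one by genus-one associativity, which rests on the genus-zero theory
of \cite{H1}, \cite{H3}. For one operator he uses Zhu's algebra, its
bimodules, and the construction of intertwining operators from bimodule
maps. Traces are then subtracted one leading coefficient at a time, and
a further argument excludes logarithms. The nonsemisimple generalization
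\cite{H5} has a similar plan. A second route goes through conformal
blocks on curves of arbitrary genus. One combines factorization
\cite{DGT}, \cite{G2} with the convergence of sewing \cite{G1}, or
applies the sewing-factorization theorem of Gui and Zhang \cite{GZ}.
Gao and Liu \cite{GL} use \cite{DGT} to obtain a basis theorem for $n=1$.

Our argument is as follows. The traces satisfy Ward identities and
first-order differential equations. We call a solution of these
equations a \emph{block}. A modular transform of a block is a block, so
the point is to show that every block is a sum of traces. We use the
variables
\[
p_1=e^{2\pi i(z_2-z_1)},\quad\dots,\quad
p_{n-1}=e^{2\pi i(z_n-z_{n-1})},\quad p_n=e^{2\pi i(z_1+\tau-z_n)},
\]
which describe the torus as a cycle of $n$ three-punctured spheres. In
these variables the equations reduce to one finite system on the unit
polydisc, with simple poles on the coordinate hyperplanes and no other
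singularities. Hence the traces converge (Theorem \ref{conv}) and every
block has an expansion at $p=0$. The coefficients of this expansion
generate a space with $n$ commuting actions of $V$. Decomposing this
space by (ii) removes the logarithms and produces all the modules and
intertwining operators at once (Theorem \ref{span}). Modular invariance
(Theorem \ref{main}) follows.

Most of the ingredients have appeared before. The Ward identities and
the use of $C_2$-cofiniteness come from \cite{Z} and \cite{H4}. Proving
convergence by a system with simple poles goes back to Tsuchiya and
Kanie \cite{TK}, and Gui \cite{G1} does it with several sewing
parameters. The variables $p_j$ are those of the ``necklace channel'' in
physics; see \cite{CCY}. Section 5 is a version for several modules of
Li's regular representation \cite{L}, whose relevance to modular
invariance Li anticipated. The closest precedent for Theorem \ref{span}
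is the surjectivity proof in \cite{GZ}. There too the coefficients of a
block are placed in a module of linear functionals, two actions on them
are compared, and $q\,\partial_q$ is identified with $L(0)$. The
simplification here comes from doing this at all $n$ cuts
simultaneously. Only three-point functions then occur in genus zero, so
we need no induction on $n$, no tensor products of modules and no sheaves
on families of curves.

Besides the basic formalism of \cite{FHL}, we quote the
change-of-variable formula and the description of intertwining operators
by their values at $1$, both stated in Section 1, and two finiteness
results.
\begin{enumerate}
\item[(F1)] Under (ii) there are finitely many irreducible $\N$-gradable
weak modules up to isomorphism. Each is an ordinary module with weights
in a set $h+\N$ \cite{DLM}. In particular, every $V$-module is a finite
direct sum of irreducible ones.
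\item[(F2)] Under (i) and (iii), irreducible modules are $C_2$-cofinite,
and the spaces of intertwining operators among them are
finite-dimensional \cite{B}, \cite{ABD}.
\end{enumerate}

Sections 1 and 2 introduce the traces and their identities, and Section
3 derives the finite system. Section 4 proves convergence. It also
recovers Huang's genus-one commutativity and associativity from their
genus-zero counterparts; this is the only use of \cite{H1}, \cite{H3},
and nothing else depends on it. Section 5 treats the regular
representation, and Section 6 proves modular invariance.

\paragraph{Notations and conventions}
Throughout, $V$ satisfies (i)--(iii) and has central charge $c$, and
$H=L(0)-c/24$. We write $\HH$ for the upper half plane, $\Delta$ for the
open unit disc and $\e_1,\dots,\e_n$ for the standard basis of $\C^n$.
We put $q_z^h=e^{2\pi ihz}$ and $\Lambda_\tau=\Z+\Z\tau$. We fix
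$V$-modules $W_1,\dots,W_n$ and set $W=W_1\otimes\dots\otimes W_n$. The
operators $Y_j(u,t)=\sum_m u^{(j)}_mt^{-m-1}$ and $L_j(m)$ act on the
$j$-th factor of a tensor product, and $L(0)=\sum_jL_j(0)$ on $W$. A
prime on a module denotes its graded dual.

\section{Intertwining operators and their traces}

Define numbers $A_m$ by
$\exp(\sum_{m\ge1}A_mt^{m+1}\partial_t)\,t=\frac1{2\pi i}\log(1+2\pi it)$,
and on any $V$-module put
\[
\U=(2\pi i)^{L(0)}\exp\Big(-\sum_{m\ge1}A_mL(m)\Big),\qquad
\U(y)=y^{L(0)}\U .
\]
On $W$ we let $\U$ act on every factor. The invertible operator $\U$
represents the coordinate change $t\mapsto e^{2\pi it}-1$, and the
change-of-variable formula of \cite{H2} reads
\begin{equation}\label{chg}
\U\,Y(u,t)\,\U^{-1}=Y(\U(y)u,\,y-1),\qquad y=e^{2\pi it}.
\end{equation}
Write $Y(y^{L(0)}v,y)=\sum_{m\in\Z}v[m]y^{-m}$, so that $v[m]$ lowers
weights by $m$. From $A_2=-\pi^2/3$, $L(1)\omega=0$ and
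$L(2)\omega=\frac c2\mathbf 1$ we get
$\U\omega=(2\pi i)^2(\omega-\frac c{24}\mathbf 1)$. Thus
\begin{equation}\label{omega}
(\U\omega)[0]=(2\pi i)^2H .
\end{equation}

Let $\A=\C[y,y^{-1},(y-1)^{-1}]$, and let $\iota_0,\iota_1,\iota_\infty$
denote Laurent expansion at $0,1,\infty$. For modules $N_0,N_1,N_2$, call
a trilinear form $\varphi$ on $N_0'\times N_1\times N_2$
\emph{invariant} if, for all $v\in V$ and all arguments, the series
\begin{equation}\label{inv}
\varphi(\xi',w,Y(v,y)\xi),\qquad \varphi(\xi',Y(v,y-1)w,\xi),\qquad
\varphi(\xi'\circ Y(v,y),w,\xi)
\end{equation}
are the expansions at $0$, $1$, $\infty$ of one element of $\A$. This is
the Jacobi identity with the variable of the intertwining operator set
equal to $1$. The invariant forms are exactly the forms
$\langle\xi',\Y(w,1)\xi\rangle$ with $\Y$ an intertwining operator of
type $\binom{N_0}{N_1N_2}$ \cite[Section 12]{HL}. One recovers
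$\langle\xi',\Y(w,x)\xi\rangle$ by multiplying by
$x^{\wt\xi'-\wt w-\wt\xi}$.

\begin{lemma}\label{jac}
Let $\Y$ be an intertwining operator and $I(w)=\Y(\U w,1)$. Let
$u\in V$, $v=\U u$ and $g\in\A$, with $\iota_0g=\sum a_my^m$ and
$\iota_\infty g=\sum b_my^m$. Then
\[
2\pi i\,I\big(\res_t g(e^{2\pi it})Y(u,t)w\big)
=\sum_m b_m\,v[m]I(w)-\sum_m a_m\,I(w)v[m],
\]
and the sums are finite in each matrix coefficient.
\end{lemma}

\begin{proof}
By \eqref{chg} and \eqref{inv}, $\langle\xi',I(Y(u,t)w)\xi\rangle$ is the
expansion at $y=e^{2\pi it}=1$ of some $h\in\A$. The expansions of $h$ at
$\infty$ and $0$ are the corresponding matrix coefficients of
$\sum v[m]I(w)y^{-m}$ and $\sum I(w)v[m]y^{-m}$. Apply the residue
theorem to $gh\,dy/y=2\pi i\,gh\,dt$.
\end{proof}

Put $z_{j+n}=z_j+\tau$, $s_j=z_{j+1}-z_j$ and $p_j=q_{s_j}$. Except on
$z_j$, the index $j$ is read modulo $n$. Let
\begin{align*}
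X&=\{(z,\tau)\in\C^n\times\HH \mid z_j-z_k\notin\Lambda_\tau
   \text{ for }1\le j<k\le n\},\\
\Omega&=\{(z,\tau)\mid s_1,\dots,s_n\in\HH\}\subset X .
\end{align*}
The set $X$ is connected. The set $\Omega$ is convex, has coordinates
$(z_1,s)$, and contains the region
$1>|q_{z_1}|>\dots>|q_{z_n}|>|q_\tau|$ of \cite{H4}. On functions of $s$,
\begin{equation}\label{chain}
\partial_{z_j}=\partial_{s_{j-1}}-\partial_{s_j},\qquad
\partial_\tau=\partial_{s_n}.
\end{equation}

Let $M_1,\dots,M_n=M_0$ be $V$-modules and let $\Y_j$ be intertwining
operators of types $\binom{M_{j-1}}{W_jM_j}$. For
$w=w_1\otimes\dots\otimes w_n$, Huang's \emph{trace} is the formal series
\[
F(w)=\tr_{M_n}\Y_1(\U(q_{z_1})w_1,q_{z_1})\cdots
\Y_n(\U(q_{z_n})w_n,q_{z_n})\,q_\tau^{H}.
\]
Put $I_j(w_j)=\Y_j(\U w_j,1)$. Since
$\Y_j(\U(q_z)w_j,q_z)=q_z^HI_j(w_j)q_z^{-H}$, we have
\begin{equation}\label{trace}
F(w)=\tr_{M_n}I_1(w_1)\,p_1^H\,I_2(w_2)\,p_2^H\cdots I_n(w_n)\,p_n^H .
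\end{equation}
The coefficient of each $p^r=p_1^{r_1}\cdots p_n^{r_n}$ is the trace of a
product of finite matrices. If the $M_j$ are irreducible, $F$ takes
values in $p^r\C[[p]]$ for a fixed $r\in\C^n$. In general $F$ is a finite
sum of such traces.

\section{Ward identities for formal traces}

We need one special function,
\[
E(x)=E(x;\tau)=\lim_{N\to\infty}\sum_{|l|\le N}\pi\cot\pi(x+l\tau).
\]
It is odd and meromorphic. Its poles are the points of $\Lambda_\tau$,
and they are simple with residue $1$. It satisfies $E(x+1)=E(x)$ and
$E(x+\tau)=E(x)-2\pi i$.

Let $\E$ be the complex span of $1$ and the derivatives $E^{(m)}(x-z_k)$,
for $m\ge0$ and $1\le k\le n$. For $f\in\E$ define $\epsilon(f)\in\C$ by
$f(x+\tau)=f(x)-2\pi i\,\epsilon(f)$. At a fixed point of $X$, the $f$
with $\epsilon(f)=0$ give exactly the elliptic functions with poles in
$\bigcup_k(z_k+\Lambda_\tau)$.

\begin{lemma}\label{exp}
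For $f\in\E$ and $1\le j\le n$ there is $f_j\in\A[[p]]$ with the following
property. On $\Omega$, with $y=e^{2\pi it}$, the coefficientwise
expansions $\iota_1f_j$, $\iota_0f_j$, $\iota_\infty f_j$ give,
respectively, the Laurent series of $f(z_j+t)$ at $t=0$, its Fourier
series for $0<\Im t<\Im s_j$, and its Fourier series for
$-\Im s_{j-1}<\Im t<0$. The coefficients of these three series are
holomorphic functions of $p\in\Delta^n$.
\end{lemma}

\begin{proof}
The terms of $E(z_j+t-z_k)$ are $\pi i(\mu y+1)/(\mu y-1)$, where
$\mu=q_{z_j-z_l}$ and $l\equiv k \pmod n$. If $l=j$, the term belongs to
$\A$. If $l<j$, then $\mu=p_l\cdots p_{j-1}$, and we expand in powers of
$\mu y$. If $l>j$, then $\mu^{-1}=p_j\cdots p_{l-1}$, and we expand in
powers of $(\mu y)^{-1}$. All but finitely many of the constant terms
$\mp\pi i$ cancel in pairs. So the terms with $l\ne j$ add up to an
element of $\C[y,y^{-1}][[p]]$, which converges normally for
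$p\in\Delta^n$ and $|p_j|<|y|<|p_{j-1}|^{-1}$. This proves the lemma for
$f=E(x-z_k)$. The rest follows by differentiating in $t$.
\end{proof}

Write $\iota_0f_j=\sum a_{j,m}y^m$ and $\iota_\infty f_j=\sum b_{j,m}y^m$.
The strip above $z_j$ is the strip below $z_{j+1}$, and
$z_{n+1}=z_1+\tau$. Comparing Fourier series there gives
\begin{equation}\label{match}
b_{j+1,m}=p_j^m\,a_{j,m}+2\pi i\,\epsilon(f)\,\delta_{j,n}\delta_{m,0}.
\end{equation}

Let $R$ be the algebra generated by the Laurent coefficients of all
$f\in\E$ at $z_1,\dots,z_n$. Its elements are holomorphic on $X$. By
Lemma \ref{exp} they restrict on $\Omega$ to holomorphic functions of
$p\in\Delta^n$, so they also act on formal series in $p$. For $u\in V$
and a meromorphic function $f(x)$ put
\[
u(f)=\sum_{j=1}^n\res_t f(z_j+t)\,Y_j(u,t).
\]
If $f\in\E$, this maps $W$ to $R\otimes W$.

A \emph{block} on an open subset of $X$ is a linear map $\Phi$ from $W$
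to the holomorphic functions on that subset which, when extended
$R$-linearly, satisfies
\begin{align}
\Phi(u(f)w)&=0\qquad(u\in V,\ f\in\E,\ \epsilon(f)=0),\label{ward}\\
\partial_{z_j}\Phi(w)&=\Phi(L_j(-1)w),\label{dz}\\
2\pi i\,\partial_\tau\Phi(w)&=\Phi\big(\omega(E(x-z_1))\,w\big).\label{dtau}
\end{align}

\begin{prop}\label{formal}
Every trace $F$ satisfies \eqref{ward}--\eqref{dtau} as a formal series.
\end{prop}

\begin{proof}
Let $v=\U u$, and let $F_{j,m}$ be the series \eqref{trace} with $v[m]$
inserted just to the right of $I_j(w_j)$. Since
$p_j^Hv[m]=p_j^{-m}v[m]p_j^H$, inserting $v[m]$ just to the left of
$I_{j+1}(w_{j+1})$ gives $p_j^{-m}F_{j,m}$. For $j=n$ this uses the
cyclicity of the trace. For $f\in\E$, apply Lemma \ref{jac} to each
$p$-coefficient of each $f_j$, and then use \eqref{match}:
\[
2\pi i\,F(u(f)w)=\sum_{j,m}\big(b_{j+1,m}p_j^{-m}-a_{j,m}\big)F_{j,m}
=2\pi i\,\epsilon(f)F_{n,0}.
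\]
Only finitely many terms contribute to each power of $p$. This proves
\eqref{ward}.

For $u=\omega$ we have $F_{j,0}=2\pi i\,\partial_{s_j}F(w)$ by
\eqref{omega}, so the same formula proves \eqref{dtau}. Lemma \ref{jac}
with $g=1$ gives $2\pi i\,F(L_j(-1)w)=F_{j-1,0}-F_{j,0}$, which is
\eqref{dz} by \eqref{chain}.
\end{proof}

\section{A first-order system of differential equations}

By (F1) and (F2) we can choose homogeneous vectors $w^1,\dots,w^d$ which
span $W$ modulo the span of the vectors $u^{(j)}_{-2}w$.

\begin{prop}\label{finite}
For each $w\in W$ there are $c_1,\dots,c_d\in R$ such that
$\Phi(w)=\sum_\nu c_\nu\Phi(w^\nu)$ whenever $\Phi$ is a block or a formal
trace.
\end{prop}

\begin{proof}
The function $f=-E'(x-z_j)$ has principal part $(x-z_j)^{-2}$ at $z_j$
and is regular at the other $z_k$. So \eqref{ward} expresses
$\Phi(u^{(j)}_{-2}w)$ as an $R$-linear combination of the
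$\Phi(u^{(k)}_mw)$ with $m\ge0$. For homogeneous $u$ and $w$ this lowers
the weight by a positive integer. The real parts of the weights of $W$
are bounded below, so induction applies.
\end{proof}

Applying this to the right-hand sides of \eqref{dz} and \eqref{dtau}, we
find that the column vector $G=(\Phi(w^\nu))_\nu$ satisfies
\begin{equation}\label{sys}
dG=\Theta G,
\end{equation}
where $\Theta$ is a fixed matrix of $R$-linear combinations of
$dz_1,\dots,dz_n,d\tau$. By \eqref{ward} with $u=\omega$ and $f=1$, we
have $\sum_j\partial_{z_j}\Phi=0$. Thus on $\Omega$ the vector $G$ depends
only on $s$, and
\begin{equation}\label{fuchs}
\frac1{2\pi i}\,\partial_{s_j}G=p_j\partial_{p_j}G=B_j(p)\,G,
\qquad j=1,\dots,n,
\end{equation}
with $B_j$ holomorphic on all of $\Delta^n$. The next lemma is classical.
We include the proof because we do not assume that the system is
integrable.

\begin{lemma}\label{ode}
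\begin{enumerate}
\item[(a)] A germ of a solution of \eqref{sys} extends along every path
in $X$.
\item[(b)] A formal solution of \eqref{fuchs} in $p^r\C[[p]]^d$ converges
absolutely for $s\in\HH^n$.
\item[(c)] A holomorphic solution of \eqref{fuchs} on $\HH^n$ is a finite
sum of terms $p^rs^lh(p)$, with $r\in\C^n$, $l\in\N^n$ and $h$
holomorphic on $\Delta^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On a ball in $X$ centered at the base point of the germ, solve the
equation along the radii. The result is holomorphic and agrees with the
germ. By the identity theorem it solves \eqref{sys} on the ball.

(b) Write the solution as $p^r\sum_mG_m$, with $G_m$ homogeneous of
degree $m$, and put $B=\sum_jB_j$. Fix $\rho<1$ and use the
submultiplicative norm $\|\sum c_lp^l\|=\sum|c_l|\rho^{|l|}$. Adding the
equations \eqref{fuchs} gives
\[
|m+r_1+\dots+r_n|\,\|G_m\|\le\|B\|\max_{l\le m}\|G_l\| .
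\]
Hence the $\|G_m\|$ are bounded. As $\rho<1$ is arbitrary, (b) follows.

(c) A solution is determined by its value at one point, so there is a
matrix $\mathbf G$ whose columns form a basis of solutions. The
translations $s\mapsto s+\e_j$ act on the solutions and commute. Thus
$\mathbf G(s+\e_j)=\mathbf G(s)e^{2\pi iN_j}$ with commuting matrices
$N_j$, and $\mathbf G(s)\exp(-2\pi i\sum s_jN_j)$ is a holomorphic
function of $p\in(\Delta\setminus\{0\})^n$. The $B_j$ are bounded on the
set where all $0\le\Re s_k\le1$ and $\Im s_k\ge1$. There Gronwall's
inequality bounds this function by $C|p_1\cdots p_n|^{-C}$. So the
exponents of its Laurent series are bounded below, which proves (c).
\end{proof}

By Proposition \ref{finite} and Lemma \ref{ode}(c), every block on
$\Omega$ has an expansion
\begin{equation}\label{expansion}
\Phi(w)=\sum_{r\in S}p^r\,\lambda_r(\U w),\qquad
\lambda_r\in W^*[s_1,\dots,s_n],
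\end{equation}
where $W^*$ is the full dual and $S\subset\C^n$ is a finite union of
translates of $\N^n$. We put $\lambda_r=0$ for $r\notin S$. Functions of
the form in Lemma \ref{ode}(c) have unique expansions, by the linear
independence of exponential polynomials on each set $s+\Z^n$. We may
therefore compare coefficients.

\section{Genus-one correlation functions and duality}

\begin{thm}\label{conv}
Every trace $F$ converges absolutely on $\Omega$ to a block. Every germ of
a block extends, as a block, along every path in $X$. In particular, $F$
extends to a multivalued analytic function $\overline F$ on $X$.
\end{thm}

\begin{proof}
We may assume that the $M_j$ are irreducible. By Proposition \ref{formal}
the vector $(F(w^\nu))_\nu$ is a formal solution of \eqref{fuchs}, so it
converges by Lemma \ref{ode}(b). By Proposition \ref{finite} every $F(w)$
converges, and the formal identities become identities of functions.

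To extend a germ $\Phi$, extend $G$ by Lemma \ref{ode}(a) and then use
Proposition \ref{finite}. Linearity and \eqref{ward}--\eqref{dtau}
persist by the identity theorem.
\end{proof}

The functions $\overline F$ are the \emph{genus-one correlation
functions}. The rest of this section is not needed later.

Fix $1\le k<n$. Genus-zero associativity and commutativity \cite{H1},
\cite{H3} provide modules $N,\widehat M$ and intertwining operators
$\ZZ$, $\Y$, $\widehat\Y_{k+1}$, $\widehat\Y_k$ of types
$\binom N{W_kW_{k+1}}$, $\binom{M_{k-1}}{NM_{k+1}}$,
$\binom{M_{k-1}}{W_{k+1}\widehat M}$, $\binom{\widehat M}{W_kM_{k+1}}$
with the following property. The matrix coefficients of
\begin{equation}\label{zero}
\Y_k(w_k,y)\Y_{k+1}(w_{k+1},1),\quad
\Y(\ZZ(w_k,y-1)w_{k+1},1),\quad
\widehat\Y_{k+1}(w_{k+1},1)\widehat\Y_k(w_k,y)
\end{equation}
converge for $|y|>1$, $0<|y-1|<1$ and $0<|y|<1$, respectively, and are
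analytic extensions of one another, with branches and paths which we may
prescribe. We also use \eqref{chg} with $\ZZ$ in place of $Y$. Its proof
is unchanged, since it involves only the commutators with the $L(m)$ and
the $L(-1)$-derivative property.

Put $t=z_k-z_{k+1}$. Let $\widehat\Omega$ and $\widehat p$ be the analogues
of $\Omega$ and $p$ for the $n-1$ points $z_j$ with $j\ne k$. Let
$\widehat F$ be the trace at these points in which $\Y$ replaces the pair
$\Y_k,\Y_{k+1}$. Let $\rho$ be the distance from $z_{k+1}$ to the other
points of $\bigcup_{j\ne k}(z_j+\Lambda_\tau)$.

\begin{thm}[Genus-one duality]\label{dual}
\begin{enumerate}
\item[(a)] Replacing $(\Y_k,w_k,z_k)$, $(\Y_{k+1},w_{k+1},z_{k+1})$ in $F$
by $(\widehat\Y_{k+1},w_{k+1},z_{k+1})$, $(\widehat\Y_k,w_k,z_k)$ gives an
analytic extension of $F$. Iterating gives the same for any permutation.
\item[(b)] The series
$\widehat F(w_1\otimes\dots\otimes\ZZ(w_k,t)w_{k+1}\otimes\dots\otimes w_n)$
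in powers of $t$ converges absolutely on $\widehat\Omega$ for
$0<|t|<\rho$. Its sum is $F(w)$ when $(z,\tau)\in\Omega$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $I_k(w_k)p_k^H=p_k^H\Y_k(\U(q_t)w_k,q_t)$. Hence
$F(w)=\sum_r\widehat p^{\,r}c_r(t)$, where each $c_r$ is a finite linear
combination of matrix coefficients of
$\Y_k(\U(q_t)w_k,q_t)\Y_{k+1}(\U w_{k+1},1)$. For small $\varepsilon$, the
series defining $E$ shows that the elements of $R$ are holomorphic for
$0<|t|<\varepsilon$ and $|\widehat p_j|<\varepsilon$, including
$\widehat p_j=0$. Regard the $dt$-component of \eqref{sys} as an ordinary
differential equation depending holomorphically on $\widehat p$. It shows
that $F(w)$ can be continued in this punctured $t$-disc by continuing
each $c_r$. Now \eqref{zero} gives (a).

By \eqref{zero} and \eqref{chg}, for small $t$ the function $c_r(t)$ is
the coefficient of $\widehat p^{\,r}$ in the series in (b). The exponents
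of $t$ there lie in finitely many sets $h+\N$, with the $h$ distinct
modulo $\Z$. Decomposing under the monodromy around $t=0$, we get
$F(w)=\sum_ht^hF_h$ with each $F_h$ single-valued in $t$. By Cauchy's
formula, the Laurent coefficients of $F_h$ in $t$ can be computed
separately for each power of $\widehat p$. They are therefore the
coefficients of the series in (b). So far $\widehat p$ is small. By
Theorem \ref{conv} and the identity theorem, the decomposition and the
equality of coefficients extend to all of $\widehat\Omega$ and
$0<|t|<\rho$. Laurent series converge absolutely on this punctured disc,
which proves (b).
\end{proof}

\begin{rema}
The restriction $|t|<\rho$ is not displayed in \cite{H4}. It is needed in
general, because the sum can be singular where $z_k$ meets another point.
\end{rema}

\section{The regular representation}

The construction in this section is Li's \cite{L}, with the three points
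of the sphere permuted and with $n$ modules in place of one. We prove
the part that we need.

Let $\D$ be the space of $\lambda\in W^*$ with the following property.
For every $j$ and every $v\in V$ there is $N\in\N$ such that, for all
$w\in W$,
\[
\lambda(Y_j(v,y-1)w)=\iota_1g
\]
for some $g\in\A$ with poles of order at most $N$ at $0$ and $\infty$. For
$a\in\{0,\infty\}$ define
\[
(Y^a_j(v,y)\lambda)(w)=\iota_ag .
\]
Then $Y^0_j(v,y)\lambda\in W^*((y))$ and
$Y^\infty_j(v,y)\lambda\in W^*((y^{-1}))$. As before, we write
$Y^a_j(y^{L(0)}v,y)=\sum_mv^a_j[m]y^{-m}$.

\begin{prop}\label{reg}
The operators $v^a_j[m]$ preserve $\D$, and two of them with different
labels $(j,a)$ commute. Each $Y^0_j$ makes $\D$ a weak $V$-module.
\end{prop}

\begin{proof}
Fix $\lambda\in\D$, vectors $u,v\in V$ and indices $j,k$. Take $N$ valid
for both $(j,u)$ and $(k,v)$. Put $t_1=y_1-1$ and $t_2=y_2-1$. Choose $l$
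such that $(t_1-t_2)^l[Y_j(u,t_1),Y_k(v,t_2)]=0$, with $l=0$ if $j\ne k$.
Given $w$, choose $e\in\N$ such that $t^eY_j(u,t)w$ and $t^eY_k(v,t)w$
are power series. Consider
\[
P=D\cdot\lambda(Y_j(u,t_1)Y_k(v,t_2)w),\qquad
D=(y_1y_2)^N(y_1-y_2)^l(t_1t_2)^e .
\]
The series $P$ does not change if the two operators are exchanged, so it
is a power series in $t_1,t_2$. The coefficient of any power of $t_2$ is
an element of $\A$ in $y_1$ with no pole at $0$ or $1$. By the bound at
$\infty$ it is a polynomial of degree at most $2N+l+e$. The same holds
with the variables exchanged, so $P$ is a polynomial. Put $\Gamma=P/D$.

By definition, $(Y^a_j(u,y_1)\lambda)(Y_k(v,t_2)w)$ is obtained by
expanding $\Gamma$ first at $y_2=1$ and then at $y_1=a$. These two
expansions commute, because $(a,1)$ is not on the diagonal. In the
expansion of $\Gamma$ at $y_1=a$, the coefficient of $y_1^m$ is an element
of $\A$ in $y_2$ with poles of order at most $2N+l+|m|$ at $0$ and
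$\infty$. This bound does not depend on $w$. Hence the coefficients of
$Y^a_j(u,y_1)\lambda$ lie in $\D$. Moreover,
\[
(Y^b_k(v,y_2)Y^a_j(u,y_1)\lambda)(w)
\]
is the expansion of $\Gamma$ first at $y_1=a$ and then at $y_2=b$. By
symmetry, the opposite product is the expansion in the opposite order.
The two agree if $j\ne k$, since then $l=0$. They also agree if $a\ne b$,
since then $(a,b)$ is not on the diagonal.

Finally let $j=k$ and $a=b=0$. By associativity in the module $W_j$, the
series $\lambda(Y_j(Y(u,y_0)v,t_2)w)$ is the expansion of
$\Gamma(y_2+y_0,y_2)$ first at $y_0=0$ and then at $y_2=1$. So
$(Y^0_j(Y(u,y_0)v,y_2)\lambda)(w)$ is its expansion first at $y_0=0$ and
then at $y_2=0$. The two products and the iterate are thus the three
standard expansions of
$\Gamma\in\C[[y_1,y_2]][y_1^{-1},y_2^{-1},(y_1-y_2)^{-1}]$. This is the
Jacobi identity. Clearly $Y^0_j(\mathbf 1,y)$ is the identity operator.
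\end{proof}

\section{Modular invariance}

We first restate the Ward identity \eqref{ward}.

\begin{lemma}\label{ell}
Let $\Phi$ be a block, $u\in V$ and $w\in W$. There is an elliptic
function $K(x)$ whose Laurent series at each $z_j$ is
$\Phi(Y_j(u,x-z_j)w)$. It is a finite sum of terms
$f(x)\Phi(\widetilde w)$ with $f\in\E$ and $\widetilde w\in R\otimes W$.
\end{lemma}

\begin{proof}
The function
\[
K^\circ(x)=\sum_j\sum_{m\ge0}\frac{(-1)^m}{m!}\,E^{(m)}(x-z_j)\,
\Phi(u^{(j)}_mw)
\]
has the required principal parts. It is elliptic by \eqref{ward} with
$f=1$. By \eqref{ward} and the residue theorem, the power series
$d_j(t)=\Phi(Y_j(u,t)w)-K^\circ(z_j+t)$ satisfy
$\sum_j\res_tf(z_j+t)d_j(t)=0$ whenever $\epsilon(f)=0$. Taking
$f=E^{(m)}(x-z_j)$ with $m\ge1$ shows that $d_j$ does not depend on $t$.
Taking $f=E(x-z_j)-E(x-z_1)$ shows that $d_j=d_1$. By its definition,
$d_1\in\Phi(R\otimes W)$. Put $K=K^\circ+d_1$.
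\end{proof}

The next theorem is the main step.

\begin{thm}\label{span}
Every block on $\Omega$ is a finite sum of traces.
\end{thm}

\begin{proof}
Expand the block $\Phi$ as in \eqref{expansion}.

\emph{Step 1: the coefficients lie in $\D$.}
Take $K$ as in Lemma \ref{ell} and put $v=\U u$. In each term
$f\,\Phi(\widetilde w)$ of $K$, replace $f$ by the series $f_j$ of Lemma
\ref{exp} and $\Phi(\widetilde w)$ by its expansion. We obtain a series
$\sum_rp^rK_{j,r}$ with $K_{j,r}\in\A[s]$, and $K_{j,r}=0$ for
$r\notin S$. By Lemma \ref{exp}, its expansions at $1$, $0$, $\infty$ are
the Laurent series of $K$ at $z_j$ and the Fourier series of $K$ above and
below $z_j$. By \eqref{chg}, the first of these statements says that
\[
\iota_1K_{j,r}=\lambda_r\big(Y_j(y^{L(0)}v,y-1)\,\U w\big).
\]
Since $K$ is elliptic, its Fourier coefficients satisfy \eqref{match} with
$\epsilon=0$. Writing $[y^m]$ for the coefficient of $y^m$, this says that
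\[
[y^{-m}]\,\iota_0K_{j,r}=[y^{-m}]\,\iota_\infty K_{j+1,\,r-m\e_j}
\qquad(r\in\C^n,\ m\in\Z).
\]
For fixed $r$ and large $m$ we have $r-m\e_j\notin S$. This bounds the
order of the pole of $K_{j,r}$ at $0$, independently of $w$. The same
identity in the form
$[y^m]\iota_\infty K_{j+1,r}=[y^m]\iota_0K_{j,r-m\e_j}$ bounds the orders
at $\infty$. Letting $v$ run through the homogeneous vectors, we conclude
that $\lambda_r\in\D[s]$ and that
\begin{equation}\label{glue}
v^0_j[m]\,\lambda_r=v^\infty_{j+1}[m]\,\lambda_{r-m\e_j}.
\end{equation}

\emph{Step 2: the exponents are generalized eigenvalues.}
Take $u=\omega$, and let $J_j$ be the constant Fourier coefficient of $K$
in the strip above $z_j$, so that $J_0=J_n$. On the cylinder $\C/\Z$,
apply the residue theorem to $K$ between the strips $j-1$ and $j$, and to
$E(x-z_1)K$ between the strips $0$ and $n$. By \eqref{dz} and \eqref{dtau}
we get
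\[
J_{j-1}-J_j=2\pi i\,\partial_{z_j}\Phi(w),\qquad
J_n=2\pi i\,\partial_\tau\Phi(w).
\]
So $J_j=2\pi i\,\partial_{s_j}\Phi(w)$ by \eqref{chain}. On the other
hand, \eqref{omega} gives
$J_j=(2\pi i)^2\sum_rp^r(H_j\lambda_r)(\U w)$, where
$H_j=\omega^0_j[0]-c/24$. Therefore
\begin{equation}\label{eigen}
(H_j-r_j)\lambda_r=\frac1{2\pi i}\,\partial_{s_j}\lambda_r .
\end{equation}

\emph{Step 3: complete reducibility.}
Let $\D_r$ be the smallest subspace of $\D$ which contains the
coefficients of the polynomial $\lambda_r$ and is stable under all the
operators $v^\infty_k[m]$. These operators commute with every $Y^0_j$ by
Proposition \ref{reg}. So \eqref{eigen} shows that $H_j-r_j$ is nilpotent
on $\D_r$, and \eqref{glue} shows that
$v^0_j[m]\D_r\subset\D_{r-m\e_j}$. Hence the sum
$\D_S=\sum_{r\in S}\D_r$ is direct. For $r\in S$ the numbers $r_j$ lie in
finitely many sets $h+\N$, so $\D_S$ is an $\N$-gradable weak module
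under each $Y^0_j$.

By (ii) and (F1), each of these $n$ commuting actions is a direct sum of
irreducible ordinary modules. In particular, $H_j$ is diagonalizable. It
therefore equals $r_j$ on $\D_r$, and by \eqref{eigen} the $\lambda_r$ do
not depend on $s$. Taking isotypic components for one action after
another and using Schur's lemma, we obtain
\[
\D_S=\bigoplus_M Q_M\otimes M .
\]
Here $M=M_1\otimes\dots\otimes M_n$ runs through the finitely many tensor
products of irreducible modules. The operators $Y^0_j$ act on $M_j$, and
the operators $Y^\infty_j$ act on the multiplicity spaces $Q_M$.

\emph{Step 4: each component is a sum of traces.}
Fix $M$, and let $M_{[r]}$ be the finite-dimensional subspace of $M$ on
which $H_j=r_j$ for all $j$. The $M$-component of $\lambda_r$ lies in
$Q_M\otimes M_{[r]}$. So there is a unique linear map
$\theta\colon M'\to Q_M$ such that, for every $r$, this component is
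$\sum_\nu\theta(\xi^\nu)\otimes\xi_\nu$, where $\{\xi_\nu\}$ is a basis of
$M_{[r]}$ and $\{\xi^\nu\}$ is the dual basis. Contracting \eqref{glue}
with an element of $M_{[r-m\e_j]}^*$, for all $r$ and $m$, gives
\begin{equation}\label{theta}
\theta(\xi'\circ Y_j(v,y))=Y^\infty_{j+1}(v,y)\,\theta(\xi'),
\qquad \xi'\in M'.
\end{equation}
Since $\theta(\xi')\otimes\xi\in\D\subset W^*$, we can define
\[
\varphi(\xi',w,\xi)=(\theta(\xi')\otimes\xi)(w),\qquad
\xi'\in M',\ w\in W,\ \xi\in M.
\]
By the definition of $Y^0_j$ and $Y^\infty_j$ and by \eqref{theta}, the
series
\[
\varphi(\xi',w,Y_j(v,y)\xi),\qquad\varphi(\xi',Y_j(v,y-1)w,\xi),\qquad
\varphi(\xi'\circ Y_{j-1}(v,y),w,\xi)
\]
are the expansions at $0$, $1$, $\infty$ of one element of $\A$.

Regard $\varphi$ as a linear form on
$\bigotimes_j(M'_{j-1}\otimes W_j\otimes M_j)$. We have just shown that it
is invariant in the sense of \eqref{inv} in each of these $n$ factors,
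when the others are held fixed. The invariant forms on each factor make
up a finite-dimensional space by (F2), so $\varphi$ belongs to the tensor
product of these spaces. In other words, $\varphi$ is a finite sum of
forms
\[
\prod_{j=1}^n\langle\xi'_{j-1},\Y_j(w_j,1)\xi_j\rangle
\]
with $\Y_j$ of type $\binom{M_{j-1}}{W_jM_j}$. The contribution of $M$ to
\eqref{expansion} is $\sum_rp^r\sum_\nu\varphi(\xi^\nu,\U w,\xi_\nu)$, and
this is the corresponding sum of traces \eqref{trace}.
\end{proof}

Now fix
$\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)
\in SL(2,\Z)$. Put $\kappa=\gamma\tau+\delta$,
$\tau'=(\alpha\tau+\beta)/\kappa$ and $z'=z/\kappa$, and choose a branch
of $\log\kappa$ on $\HH$. Since $\Lambda_{\tau'}=\kappa^{-1}\Lambda_\tau$,
the map $(z,\tau)\mapsto(z',\tau')$ is an automorphism of $X$.

\begin{prop}\label{cov}
If $\Phi$ is a block, then so is
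$\Psi(w;z,\tau)=\Phi(\kappa^{-L(0)}w;z',\tau')$.
\end{prop}

\begin{proof}
For homogeneous $u$, conjugation by $\kappa^{-L(0)}$ gives
\begin{equation}\label{scale}
\Psi(u(f)w)=\kappa^{1-\wt u}\,
\Phi\big(u(f(\kappa x))\,\kappa^{-L(0)}w\big),
\end{equation}
with the right-hand side formed at $(z',\tau')$. If $f$ is elliptic for
$\Lambda_\tau$ with poles at the $z_j$, then $f(\kappa x)$ is elliptic for
$\Lambda_{\tau'}$ with poles at the $z_j'$. This proves \eqref{ward}.
Equation \eqref{dz} follows from
$\kappa^{-L(0)}L_j(-1)=\kappa^{-1}L_j(-1)\kappa^{-L(0)}$.

The function $\kappa^{-1}E(x/\kappa;\tau')-E(x;\tau)$ is entire and odd,
and its derivative is elliptic. So it is a multiple of $x$. Replacing $x$
by $x+1$ and using $1/\kappa=\alpha-\gamma\tau'$, we find that it equals
$2\pi i\gamma x/\kappa$. The operator $\omega(f)$ for $f(x)=x$ is
$\omega(x)=L(0)+\sum_jz_jL_j(-1)$. The chain rule and \eqref{scale} now
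give
\begin{align*}
2\pi i\,\partial_\tau\Psi(w)
&=-\frac{2\pi i\gamma}{\kappa}\,\Psi(\omega(x)w)
+\Psi\Big(\omega\big(\kappa^{-1}E((x-z_1)/\kappa;\tau')\big)w\Big)\\
&=\Psi\big(\omega(E(x-z_1;\tau))w\big)
-\frac{2\pi i\gamma z_1}{\kappa}\,\Psi(\omega(1)w).
\end{align*}
The last term vanishes by \eqref{ward}, which proves \eqref{dtau}.
\end{proof}

We arrive at Huang's theorem \cite[Theorem 7.3]{H4}.

\begin{thm}\label{main}
Let $V$ satisfy {\rm(i)--(iii)}. Let $W_j$ and $M_j$ be any $V$-modules,
with $M_0=M_n$, and let $\Y_j$ be intertwining operators of types
$\binom{M_{j-1}}{W_jM_j}$ for $j=1,\dots,n$. Then, for every
$\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)
\in SL(2,\Z)$, every branch of
\[
\overline F\Big((\gamma\tau+\delta)^{-L(0)}w;\,
\frac{z_1}{\gamma\tau+\delta},\dots,\frac{z_n}{\gamma\tau+\delta};\,
\frac{\alpha\tau+\beta}{\gamma\tau+\delta}\Big)
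\]
is a finite sum of genus-one correlation functions evaluated at
$(w;z_1,\dots,z_n;\tau)$. The modules and intertwining operators in this
sum do not depend on $w\in W_1\otimes\dots\otimes W_n$.
\end{thm}

\begin{proof}
By Theorem \ref{conv} and Proposition \ref{cov}, such a branch is a block
near a point of $\Omega$. Since $\Omega$ is simply connected, Theorem
\ref{conv} extends it to a block on $\Omega$. By Theorem \ref{span} it is
a finite sum of traces there, and the equality persists under analytic
extension.
\end{proof}

\begin{rema}
Conditions (i) and (iii) entered the proofs of Theorems \ref{conv} and
\ref{main} only through (F2). Taking all the $W_j$, or all but one of
them, equal to $V$ gives the modular invariance theorems of Zhu \cite{Z}
and Miyamoto \cite{M} for such $V$.
\end{rema}

\end{document}
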